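\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm,right=2.5cm,left=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}

\title{Quantum chromatic numbers beyond the orthogonal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
We compare the quantum chromatic number of a graph with the least dimension in which the graph has a complex orthogonal representation. After establishing a rigidity property of quantum colourings, we prove a conjecture of Lalonde: for every $n\geq 3$ the graph $G_{19}\vee K_{n-3}$, whose orthogonal rank is $n$, has quantum chromatic number $n+1$. We then show that the difference between the two parameters can grow linearly. The orthogonality graph of the stabilizer states in dimension $n=2^m$ requires at least $(9/8-o(1))\,n$ colours, and so does the unit sphere of $\C^n$ as $n\to\infty$, whereas $(1+o(1))\,n$ colours are known to suffice for the unit sphere of $\R^n$. We also exhibit finite subgraphs of the real sphere with no quantum $n$-colouring, for each $n\geq 3$ not divisible by $4$. All the lower bounds hold in the commuting operator model.
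\end{abstract}

\section{Introduction}

In the colouring game on a graph $G$, two players who cannot communicate receive one vertex each. They must answer with equal colours if the vertices are equal, and with different colours if the vertices are adjacent. The least number of colours with which entangled players can always win is the quantum chromatic number $\chi_q(G)$ \cite{CMNSW}. If the players are allowed commuting measurements on a Hilbert space of any dimension, one gets a parameter $\chi_{qc}(G)\leq\chi_q(G)$ (see \cite{PSSTW}).

A basic source of winning strategies is given by orthogonal representations, i.e.~assignments of nonzero vectors to the vertices such that adjacent vertices get orthogonal vectors. The least $n$ for which $G$ has such a representation in $\C^n$ is the orthogonal rank $\xi(G)$. For example, a representation in $\C^n$ by vectors with entries of modulus one gives a quantum colouring with $n$ colours, and so does any representation in $\R^n$ for $n=2,4,8$ \cite{CMNSW}. This leads to the question of how large $\chi_q(G)$ can be when $\xi(G)=n$. Man\v{c}inska and Roberson \cite{MRodd} found that it can exceed $n$: a graph $G_{13}$ with a representation in $\R^3$ has $\chi_q(G_{13})=4$. The obvious way of moving this example to higher dimensions fails, since they also showed that the join of $G_{13}$ with one more vertex still has quantum chromatic number $4$.

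\smallskip

The question was taken up by Lalonde \cite{Lal} in terms of the unit spheres $S^{n-1}_{\R}\subset\R^n$ and $S^{n-1}_{\C}\subset\C^n$, regarded as graphs in which adjacency means orthogonality. He proved that $\chi_q(S^{n-1}_{\R})=n$ whenever there is a Hadamard matrix of order $n$, and deduced that
\begin{equation}\label{eq:real}
\chi_q(S^{n-1}_{\R})=n+O(n^{0.53}) \;.
\end{equation}
He also proved, for $n\geq 3$, that $\chi_q(S^{n-1}_{\R})>n$ if $4\nmid n$ and that $\chi_q(S^{n-1}_{\C})>n$ always. These lower bounds concern uncountable graphs. They do not automatically produce finite examples, because $\chi_q$ is not determined by finite subgraphs. As candidates in the complex case, he proposed the joins $G_{19}\vee K_{n-3}$ of a graph on $19$ vertices with complete graphs. He showed that they have no $n$-colouring by projections of rank one, and conjectured that
\begin{equation}\label{eq:conj}
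\chi_q(G_{19}\vee K_{n-3})=n+1\qquad\text{for all }n\geq 3 \;.
\end{equation}
One difficulty is that the usual lower bounds for $\chi_q$, namely the Lov\'asz number of the complement and the tracial and projective ranks \cite{MRhom,PSSTW}, never exceed $\xi$.

\smallskip

In this article we prove \eqref{eq:conj}, for $\chi_{qc}$ as well as for $\chi_q$. This still leaves room for a complex analogue of \eqref{eq:real}, and our main result is that there is none. We show that
\begin{equation}\label{eq:main}
\chi_{qc}(S^{n-1}_{\C})\geq\Big(\frac98-o(1)\Big)n \;,
\end{equation}
where the previous bound was $n+1$, for $\chi_q$ only. The estimate is witnessed by explicit finite graphs, the orthogonality graphs of stabilizer states and their joins. Since $\C^n=\R^{2n}$, \eqref{eq:real} gives the upper bound $(2+o(1))n$, so the largest value of $\chi_q(G)-\xi(G)$ among graphs with $\xi(G)=n$ is of order exactly $n$. We do not determine the best constant in \eqref{eq:main}.

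Both results have the same origin. A colouring with few colours is governed by a linear map on matrices, which in the complex case splits into a multiplicative and an anti-multiplicative part. One of the two parts has to account for half of the space on which the colouring acts, and the relative phases $\pm\ii$ prevent it from doing so without waste. To measure the waste we use a variant of the number of colours, which we call the width. Unlike $\chi_q$, it is superadditive under joins.

The article is organized as follows. Sec.~\ref{sec:2} collects background on quantum colourings, traces and stabilizer states. In Sec.~\ref{sec:3} we define the width, and rewrite colourings in a form that survives when the number of colours tends to infinity. In Sec.~\ref{sec:4} we study colourings of minimal width, prove \eqref{eq:conj} (Theorem~\ref{thm:G19}) and give finite witnesses for the real spheres (Theorem~\ref{thm:real}). Sec.~\ref{sec:5}, which does not depend on Sec.~\ref{sec:4}, deals with stabilizer states and contains the proof of \eqref{eq:main} (Theorem~\ref{thm:stab} and Cor.~\ref{cor:main}).

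We write $v\sim w$ for adjacency, $\omega(G)$ for the clique number, and $G\vee G'$ for the join, in which every vertex of $G$ is made adjacent to every vertex of $G'$. In a finite orthogonality graph, proportional vectors are identified. The standard basis of $\C^n$ is $\{e_i\}$, the standard matrix units are $E_{ij}$, and the imaginary unit is $\ii$. For a unit vector $\psi$, the symbol $\hat\psi$ stands for the projection onto $\C\psi$. Projections are always self-adjoint, and $\bigvee p_v$ is the supremum of a family of projections.

\section{Quantum colourings and stabilizer states}\label{sec:2}

\subsection{Basic notions on quantum colourings}

We work with the algebraic description of winning strategies.

\begin{df}
Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. A \emph{quantum $k$-colouring} of a graph $G$ in $M$ is a family of projections $P_c(v)\in M$, indexed by the vertices $v$ and by $c=1,\ldots,k$, such that
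$$
\sum\nolimits_c P_c(v)=1\quad\text{for all }v\;,\qquad P_c(v)P_c(w)=0\quad\text{for all $c$ and all }v\sim w\;.
$$
\end{df}

\noindent
The first relation implies $P_c(v)P_{c'}(v)=0$ for $c\neq c'$. The least $k$ for which such a family exists is $\chi_{qc}(G)$, and the least $k$ for which it exists with $\dim M<\infty$ is $\chi_q(G)$; see \cite{CMNSW,PSSTW} and \cite[Theorem 3.2]{HMPS}. Both parameters are at most the chromatic number, and both are monotone under graph homomorphisms. In particular, a lower bound for a graph of orthogonal rank $n$ is also a lower bound for $S^{n-1}_{\C}$.

\subsection{Semifinite traces and Jordan homomorphisms}

Let $B$ be a von Neumann algebra with a faithful normal semifinite trace $\Tr$. We use the spaces $L^1(B)$ and $L^2(B)$ of measurable operators, with norms $\|a\|_1=\Tr|a|$ and $\|a\|_2=\Tr(a^*a)^{1/2}$ (see e.g.~\cite{FK}). The positive elements of $L^2(B)$ form a weakly closed cone, and two of them have inner product zero only if their support projections are orthogonal. By faithfulness, two elements $a\leq b$ of $L^1(B)$ with the same trace are equal; this will be used repeatedly.

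A linear map $\pi$ between $C^*$-algebras is a \emph{Jordan $*$-homomorphism} if it preserves the involution and the product $ab+ba$. We need the following case of a classical theorem (\cite{JR}, \cite[Theorem 3.3]{Sto}).

\begin{prop}\label{prop:Jordan}
Every Jordan $*$-homomorphism $\pi$ from $M_n(\C)$ to a von Neumann algebra $N$ is a sum $\pi^++\pi^-$, where $\pi^+:M_n(\C)\to N$ is a $*$-homomorphism, $\pi^-:M_n(\C)\to N$ is a $*$-anti-homomorphism, and $\pi^+(1)\pi^-(1)=0$.
\end{prop}

\subsection{Stabilizer states}\label{sec:stab}

A \emph{Pauli operator} on $(\C^2)^{\otimes m}$ is, up to sign, a tensor product of identity and Pauli matrices. These operators span $M_{2^m}(\C)$, and any two of them commute or anticommute. The unitaries that permute them by conjugation form, modulo scalars, the finite \emph{Clifford group} $\Cl_m$. The images of the computational basis $\{\ket{x}:x\in\{0,1\}^m\}$ under $\Cl_m$ are the \emph{stabilizer bases}, and their elements are the \emph{stabilizer states}. We denote by $\Sigma_m$ the orthogonality graph of the stabilizer states, and also its set of vertices. Clearly $\omega(\Sigma_m)=\xi(\Sigma_m)=2^m$. The following facts are standard \cite{Got,DDM,KG}.

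\begin{prop}\label{prop:stab}
Let $n=2^m$, and let $\E$ denote the uniform average over $\Sigma_m$.
\begin{enumerate}\itemsep=0pt
\item For $\psi,\phi\in\Sigma_m$ one has $|\inner{\psi,\phi}|^2=2^{-d(\psi,\phi)}$ with $d(\psi,\phi)\in\{0,\ldots,m\}\cup\{\infty\}$. The group $\Cl_m$ is transitive on the ordered pairs with a given finite value of $d$.
\item $\E_\phi\,\hat\phi=1/n$, and $\E_\phi|\inner{\psi,\phi}|^4=\frac{2}{n(n+1)}$ for every unit vector $\psi$.
\item Any two commuting Pauli operators are diagonal in a common stabilizer basis. If $m\geq2$ and $g,g'$ are anticommuting Pauli operators, there are anticommuting Pauli operators $k,k'$ that commute with $g$ and $g'$.
\item If $x\neq y$ and $l\in\mathbb{Z}$, then $(\ket{x}+\ii^l\ket{y})/\sqrt2$ is a stabilizer state.
\end{enumerate}
\end{prop}

\noindent
For point 1, one may assume $\psi=\ket{0}^{\otimes m}$. The support of $\phi$ is an affine subspace of $\mathbb{F}_2^m$, on which its amplitudes have constant modulus and quadratic phase \cite{DDM}. If the support contains $0$, then controlled-NOT, controlled-$Z$ and phase gates, all of which fix $\psi$, bring $\phi$ to the form $\ket{+}^{\otimes d}\ket{0}^{\otimes(m-d)}$, where $\ket{\pm}=(\ket0\pm\ket1)/\sqrt2$.

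We embed $\Sigma_m$ in $\Sigma_{m+1}$ by $\psi\mapsto\psi\otimes\ket0$ and $\Cl_m$ in $\Cl_{m+1}$ by $g\mapsto g\otimes1$. The union $\Cl_\infty$ then acts on the countable graph $\Sigma_\infty=\bigcup_m\Sigma_m$.

\section{Width and models of a quantum colouring}\label{sec:3}

\subsection{The width of a graph}

In a quantum colouring a colour may be in use on only a part of the space. We count it in proportion to that part.

\begin{df}
The \emph{width} of a quantum colouring is the number $\sum_c\tau\big(\bigvee_vP_c(v)\big)$. For a finite graph $G$, we denote by $\rho(G)$ the infimum of the widths of its quantum colourings, with any number of colours.
\end{df}

\begin{lemma}\label{lem:join}
The width of a quantum colouring of $G\vee G'$ is the sum of the widths of its restrictions to $G$ and $G'$. Moreover,
$$
\rho(G\vee G')\geq\rho(G)+\rho(G')\;,\qquad\omega(G)\leq\rho(G)\leq\chi_{qc}(G)\;.
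$$
\end{lemma}

\begin{proof}
For each $c$, the projections $\bigvee_{v\in G}P_c(v)$ and $\bigvee_{v\in G'}P_c(v)$ are orthogonal. This gives the first assertion and superadditivity. A colouring of a single vertex has width $1$, restriction to a subgraph does not increase the width, and a $k$-colouring has width at most $k$.
\end{proof}

\subsection{Models}

The next definition retains what we need from a colouring, and makes no mention of individual colours.

\begin{df}\label{def:model}
Let $B$ be a von Neumann algebra with a faithful normal semifinite trace $\Tr$, and let $\Pi\in B$ be a projection with $\Tr(\Pi)=1$. Let $u_v\in B$ be partial isometries indexed by the vertices of a graph $G$, put $p_v=u_v^*u_v$, and let $N$ be the $\sigma$-weakly closed algebra generated by the $p_v$, with unit $\bigvee_vp_v$. We call these data a \emph{model} of $G$ if:
\begin{enumerate}\itemsep=0pt
\item[(i)] $u_vu_v^*=\Pi$ for all $v$;
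\item[(ii)] $p_vp_w=0$ whenever $v\sim w$;
\item[(iii)] $\Tr(u_v^*u_w\,y)=\Tr(p_vp_w\,y)$ for all $v,w$ and all $y\in N$.
\end{enumerate}
\end{df}

\noindent
Note that $\Tr(p_v)=1$, so the trace is semifinite on $N$. By normality, it is enough to check (iii) when $y$ is a product of the $p_v$.

\begin{lemma}\label{lem:model}
Every quantum colouring gives a model in which $\Tr(\bigvee_vp_v)$ is the width.
\end{lemma}

\begin{proof}
Take $B=M_{k+1}(\C)\otimes M$, with matrix indices $0,\ldots,k$ and with the product of the usual matrix trace and $\tau$. Put
\begin{equation}\label{eq:model}
\Pi=E_{00}\otimes1\;,\qquad u_v=\sum_{c=1}^kE_{0c}\otimes P_c(v)\;,\qquad\text{so that}\qquad p_v=\sum_{c=1}^kE_{cc}\otimes P_c(v)\;.
\end{equation}
Conditions (i) and (ii) and the formula for the width are immediate. Condition (iii) holds because $N$ consists of diagonal matrices, and the diagonal part of $u_v^*u_w$ is $p_vp_w$.
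\end{proof}

\begin{lemma}\label{lem:sigma}
In any model there is a linear isometry $\sigma:L^2(N)\to\Pi L^2(B)$ such that
$$
\sigma(p_v)=u_v\;,\qquad\sigma(ay)=\sigma(a)y\qquad(a\in L^2(N),\ y\in N)\;.
$$
If $a\in N$ is a partial isometry with $aa^*\leq p_v$ for some vertex $v$, then
\begin{equation}\label{eq:sigma}
\sigma(a)=u_va\;,\qquad\sigma(a)^*\sigma(a)=a^*a\;.
\end{equation}
\end{lemma}

\begin{proof}
The finite sums $\sum_vp_vy_v$ with $y_v\in N$ are dense in $L^2(N)$, since an element orthogonal to them is annihilated by every $p_v$. By (iii), the map $\sum_vp_vy_v\mapsto\sum_vu_vy_v$ preserves inner products. Hence it is well defined and extends to the required isometry. For \eqref{eq:sigma}, write $a=p_va$.
\end{proof}

\section{Colourings of minimal width}\label{sec:4}

\subsection{A rigidity property}

Let $\Lambda_n$ be the orthogonality graph of the nonzero vectors in $\{0,1,-1\}^n$. The graph $\Lambda_3$ is the graph $G_{13}$ of \cite{MRodd}, formed by the thirteen rays of Yu and Oh \cite{YO}. Its vertices are the vectors $e_i$ and $e_i\pm e_j$, and the four elements of
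$$
\mathcal{D}=\{h\in\{1,-1\}^3:h_1h_2h_3=1\}\;.
$$
A uniqueness theorem for this configuration, in the setting of contextuality tests, was obtained in \cite{XSBC}. We need a tracial version, for which we give a direct proof.

\begin{lemma}\label{lem:rigid}
Let $n\geq3$, and consider a model of a graph containing $\Lambda_n$ such that $\Tr(\bigvee_vp_v)\leq n$. Then the elements
$$
f_{ii}=p_{e_i}\;,\qquad f_{ij}=2\,p_{e_i}\,p_{e_i+e_j}\,p_{e_j}\quad(i\neq j)
$$
are matrix units, $\sum_if_{ii}$ is the unit of $N$, and
\begin{equation}\label{eq:rigid}
p_{e_i+e_j}=\tfrac12(f_{ii}+f_{ij}+f_{ji}+f_{jj})\qquad(i\neq j)\;.
\end{equation}
\end{lemma}

\begin{proof}
The projections $f_i:=p_{e_i}$ are orthogonal and have trace $1$, so their sum is the unit of $N$. If $v$ is supported on three coordinates $i,j,k$, it follows that $p_v\leq f_i+f_j+f_k$. Each relation to be proved either is obvious or involves at most three indices. We may therefore assume $n=3$, and we write $1$ for $f_1+f_2+f_3$.

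Comparing traces gives $p_{e_i+e_j}+p_{e_i-e_j}=f_i+f_j$. Put $s_{ij}=p_{e_i+e_j}-p_{e_i-e_j}$. Since $h\in\mathcal{D}$ is orthogonal to $e_i-h_ih_je_j$, we have
\begin{equation}\label{eq:sij}
s_{ij}\,p_h=h_ih_j\,(f_i+f_j)\,p_h\;.
\end{equation}
Two distinct elements $h,h'\in\mathcal{D}$ agree in exactly one coordinate, say the $k$-th. For $i\neq k$ we have $h_ih_k=-h_i'h_k'$. Computing $p_hs_{ik}p_{h'}$ once from \eqref{eq:sij} and once from its adjoint, we find $p_h(f_i+f_k)p_{h'}=0$. As this holds for both values of $i\neq k$, we get $p_hf_ip_{h'}=p_hp_{h'}$ for $i\neq k$ and $p_hf_kp_{h'}=-p_hp_{h'}$. In other words,
$$
h_lh_l'\;p_hf_lp_{h'}=-p_hp_{h'}\qquad(l=1,2,3,\ h\neq h')\;.
$$
In terms of the row matrices $y=(p_h)_{h\in\mathcal{D}}$ and $x_l=(h_lf_lp_h)_{h\in\mathcal{D}}$, this reads
\begin{equation}\label{eq:xl}
x_l^*x_l+y^*y=\mathrm{diag}\,(p_hf_lp_h+p_h)\;,
\end{equation}
and summing over $l$ gives
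\begin{equation}\label{eq:sumxl}
\sum\nolimits_lx_l^*x_l+3\,y^*y=4\,\mathrm{diag}\,(p_h)\;.
\end{equation}
Thus $\|y\|^2\leq\frac43$, that is $yy^*=\sum_hp_h\leq\frac43$. Both sides have trace $4$, so $yy^*=\frac43$. Multiplying \eqref{eq:sumxl} by $y$ on the left and by $y^*$ on the right, we obtain $\sum_l(x_ly^*)^*(x_ly^*)=\frac{16}3-\frac{16}3=0$. Hence $x_ly^*=0$, and multiplying \eqref{eq:xl} by $y^*$ on the right gives $p_hf_lp_h=\frac13p_h$.

Now take $h=(1,1,1)$ and $w_l=\sqrt3\,f_lp_h$. Then $w_i^*w_j=\delta_{ij}p_h$, and $w_lw_l^*=f_l$ by comparison of traces. So the elements $w_iw_j^*$ are matrix units. By \eqref{eq:sij}, the projection $\frac12(w_i+w_j)(w_i+w_j)^*$ lies under $p_{e_i+e_j}$. It has trace $1$, so the two coincide. This shows that $f_{ij}=w_iw_j^*$ and proves \eqref{eq:rigid}.
\end{proof}

We deduce Clifford relations, like those found in \cite{Lal} for finite-dimensional $n$-colourings of the whole sphere.

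\begin{cor}\label{cor:Clifford}
In the situation of Lemma~\ref{lem:rigid}, put $f=f_{11}$ and $T_i=\sigma(f_{i1})$. Then $T_i=u_{e_i}f_{i1}$ and
\begin{equation}\label{eq:Clifford}
T_iT_i^*=\Pi\;,\qquad T_i^*T_j+T_j^*T_i=2\delta_{ij}f\;.
\end{equation}
\end{cor}

\begin{proof}
Apply \eqref{eq:sigma} to the partial isometries $f_{i1}$ and $(f_{i1}+f_{j1})/\sqrt2$. Both have initial projection $f$, and their final projections are $p_{e_i}$ and $p_{e_i+e_j}$.
\end{proof}

\subsection{The complex case}

In this subsection $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. The graph $G_{19}$ of \cite{Lal} is the orthogonality graph of the vertices of $\Lambda_3$ together with the six vectors
$$
a_k=e_i+\ii e_j\;,\qquad b_k=e_i-e_j+\ii e_k\;.
$$
The new edges join $a_k$ to $e_k$, and $b_k$ to $e_i+e_j$, $a_i$ and $a_j$.\footnote{The graph6 code given in \cite{Lal} lists the vertices in the order $e_1$, $e_2$, $e_3$, $e_1-e_2$, $e_1+e_2$, $e_1-e_3$, $e_1+e_3$, $e_2+e_3$, $e_2-e_3$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$, $(1,1,1)$, $a_2$, $a_1$, $a_3$, $b_3$, $b_1$, $b_2$.}

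\begin{prop}\label{prop:G19}
Every quantum colouring of $G_{19}$ has width greater than $3$.
\end{prop}

\begin{proof}
Suppose that the width is at most $3$, and apply Lemma~\ref{lem:rigid} to the associated model. The matrix units identify $N$ with $M_3(fNf)$. We let $fNf$ act faithfully and normally on a Hilbert space $\HH$, so that $N$ acts on vectors $\eta=(\eta_1,\eta_2,\eta_3)\in\HH^3$.

Since $a_k\sim e_k$, the element $c_k=f_{ii}+f_{jj}-p_{a_k}$ is a projection of trace $1$. Let $C_k\subset\HH^2$ be its range, written in the coordinates $(\eta_i,\eta_j)$. By \eqref{eq:rigid}, every $\eta$ in the range of $p_{b_k}$ satisfies $\eta_i=-\eta_j$. Hence the operator $y=(f_{jj}+f_{kk})p_{b_k}$ satisfies $y^*y\geq\frac12p_{b_k}$. So $y$ has closed range, and its range projection has trace $1$. This projection lies under $c_i$, because $p_{a_i}y=p_{a_i}p_{b_k}=0$, and therefore equals $c_i$. The same argument applies to $(f_{kk}+f_{ii})p_{b_k}$ and $c_j$. Thus
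$$
C_i=\{(\eta_j,\eta_k):\eta\in\mathrm{ran}\,p_{b_k}\}\;,\qquad
C_j=\{(\eta_k,\eta_i):\eta\in\mathrm{ran}\,p_{b_k}\}=JC_i\;,
$$
where $J(s,t)=(t,-s)$. Going once around the cycle we find $C_1=J^3C_1=JC_1$, since $J^2=-1$. Consequently the three subspaces $C_k$ coincide and are invariant under the unitary $J$.

It follows that the three projections $p_{a_k}$, each written in its own pair of coordinates, are one and the same projection in $M_2(fNf)$, and that this projection commutes with $J$. The matrix $J$ has the eigenvectors $(1,\pm\ii)$, with distinct eigenvalues. So there are projections $q_+,q_-\in fNf$, independent of $k$, such that
$$
p_{a_k}=\sum_\pm\tfrac12\,(f_{i1}\pm\ii f_{j1})\,q_\pm\,(f_{i1}\pm\ii f_{j1})^*\;.
$$
In particular $\Tr(q_+)+\Tr(q_-)=1$.

We apply \eqref{eq:sigma} to the partial isometry $(f_{i1}\pm\ii f_{j1})q_\pm/\sqrt2$ and obtain
$$
q_\pm(T_i\pm\ii T_j)^*(T_i\pm\ii T_j)\,q_\pm=2q_\pm\;,\qquad\text{that is}\qquad q_\pm(T_i^*T_j-T_j^*T_i)\,q_\pm=0\;.
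$$
Together with \eqref{eq:Clifford}, this gives $q_\pm T_i^*T_jq_\pm=0$. For each sign, $T_1q_\pm$, $T_2q_\pm$ and $T_3q_\pm$ are therefore partial isometries with initial projection $q_\pm$ and mutually orthogonal final projections under $\Pi$. Hence $\Tr(q_\pm)\leq\frac13$, which contradicts $\Tr(q_+)+\Tr(q_-)=1$.
\end{proof}

\begin{thm}\label{thm:G19}
For every $n\geq3$, the graph $G=G_{19}\vee K_{n-3}$ satisfies
$$
\omega(G)=\xi(G)=n\;,\qquad\chi_{qc}(G)=\chi_q(G)=n+1\;.
$$
In particular, $\chi_{qc}(S^{n-1}_{\C})>n$.
\end{thm}

\begin{proof}
Representing $K_{n-3}$ by $e_4,\ldots,e_n$ gives $\omega(G)=\xi(G)=n$. By Lemma~\ref{lem:join}, a quantum $n$-colouring of $G$ would restrict to a colouring of $G_{19}$ of width at most $3$, and this is excluded by Prop.~\ref{prop:G19}.

For the upper bound it suffices to colour $G_{19}$ classically with four colours. Give $e_k$ the colour $k$, and give $e_i+e_j$ and $e_i-e_j$ the colours $i$ and $j$. Then colour the elements of $\mathcal{D}$, the $a_k$ and the $b_k$, in this order. Each of them has at most three neighbours already coloured.
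\end{proof}

\subsection{The real case}

Lemma~\ref{lem:rigid} also yields a finite form, valid for commuting operators, of the lower bound of \cite{Lal} for real spheres. As in that paper, the colouring produces a projection whose conjugates under Clifford generators add up to the identity.

\begin{thm}\label{thm:real}
If $n\geq3$ is not divisible by $4$, then $\chi_{qc}(S^{n-1}_{\R})\geq\chi_{qc}(\Lambda_n)>n$.
\end{thm}

\begin{proof}
Suppose that $\Lambda_n$ has a quantum $n$-colouring, and consider the model \eqref{eq:model}. Comparing traces gives $\sum_ip_{e_i}=\sum_{c=1}^nE_{cc}\otimes1$, so $\sum_iP_1(e_i)=1$. The projection $z=E_{11}\otimes1$ commutes with $N$. In the notation of Cor.~\ref{cor:Clifford}, the projection $q=zf$ therefore satisfies
$$
\sum\nolimits_iT_i\,q\,T_i^*=\sum\nolimits_iu_{e_i}z\,u_{e_i}^*=E_{00}\otimes\sum\nolimits_iP_1(e_i)=\Pi\;.
$$
The elements $\gamma_i=T_1^*T_i$ are unitaries of $fBf$, and $\gamma_1=f$. By \eqref{eq:Clifford}, $\gamma_2,\ldots,\gamma_n$ are skew-adjoint and anticommute. So the maps $\theta_i(a)=\gamma_ia\gamma_i^*$ are commuting involutions, and the nonzero element $y=q-f/n$ satisfies $\sum_i\theta_i(y)=0$.

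Decompose $y$ into joint eigenvectors of the $\theta_i$. On each nonzero component, exactly half of the $\theta_i$ act as $-1$. Hence $n$ is even and $\theta_1\cdots\theta_n(y)=(-1)^{n/2}y$. As $n/2$ is odd, the projection $\theta_1\cdots\theta_n(q)$ equals $2f/n-q$. This is impossible for $n>2$, since the spectrum of $2f/n-q$ in $fBf$ is contained in $\{2/n,\,2/n-1\}$.
\end{proof}

\section{Quantum colourings of stabilizer states}\label{sec:5}

When the width exceeds the dimension by a fixed factor, the comparisons of traces used in Sec.~\ref{sec:4} are no longer available. We replace them by an asymptotic argument. In Sec.~\ref{sec:5.1} we pass to a symmetric model of $\Sigma_\infty$. In Sec.~\ref{sec:5.2} we show that its projections are dominated by a Jordan homomorphism, and in Sec.~\ref{sec:5.3} we estimate the size of this homomorphism.

\subsection{Passage to infinitely many qubits}\label{sec:5.1}

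\begin{df}
Let $\lambda\geq1$. A model of $\Sigma_\infty$ is \emph{$\lambda$-admissible} if:
\begin{enumerate}\itemsep=0pt
\item[(a)] for every $m$, the projection $r_m=\bigvee_{\psi\in\Sigma_m}p_\psi$ satisfies $\Tr(r_m)\leq\lambda2^m$;
\item[(b)] there is an action $\alpha$ of $\Cl_\infty$ on $B$ by trace preserving automorphisms with $\alpha_g(u_\psi)=u_{g\psi}$.
\end{enumerate}
\end{df}

\begin{lemma}\label{lem:limit}
If $\rho(\Sigma_m)<\lambda2^m$ for all $m$, then there is a $\lambda$-admissible model.
\end{lemma}

\begin{proof}
For each $l$, choose a quantum colouring of $\Sigma_l$ of width at most $\lambda2^l$. Replace $M$ by $\bigoplus_{g\in\Cl_l}M$, with the averaged trace, and $P_c(\psi)$ by $(P_c(g\psi))_g$. The width is unchanged, and $\Cl_l$ now acts on the associated model $(B_l,\Tr_l)$ as in (b). Let $m\leq l$. Bit flips on the last $l-m$ qubits carry $\Sigma_m$ to $2^{l-m}$ mutually orthogonal subsets of $\Sigma_l$. The corresponding translates of $r_m$ are orthogonal and have equal traces, so $\Tr_l(r_m)\leq\lambda2^m$.

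Let $\mathcal{F}$ be the free non-unital $*$-algebra on symbols $u_\psi$, $\psi\in\Sigma_\infty$. Each word can be evaluated in $B_l$ for large $l$, and its trace has modulus at most $1$. There are countably many words, so along a subsequence the traces converge to a positive, $\Cl_\infty$-invariant trace $t$ on $\mathcal{F}$. We have $t(a^*w^*wa)\leq t(a^*a)$ for every word $w$ and every $a\in\mathcal{F}$. Divide $\mathcal{F}$ by the $*$-ideal $\{a:t(a^*a)=0\}$. Every algebraic relation that holds in $B_l$ for all large $l$ holds in the quotient. In particular $u_\psi=u_\psi u_\psi^*u_\psi$, so the quotient is spanned by products. It is thus a Hilbert algebra for the inner product $t(a^*b)$.

Let $B$ be its left von Neumann algebra, with the natural faithful normal semifinite trace \cite[Part I, Chapters 5 and 6]{Dix}. This trace extends $t$, so the conditions of Def.~\ref{def:model} hold. The action of $\Cl_\infty$ on the Hilbert algebra extends to $B$, which gives (b). Finally, let $s$ be the average of the $p_\psi$ over $\Sigma_m$. The elements $1-(1-s)^j$ are polynomials in $s$ without constant term, and they increase to $r_m$ as $j\to\infty$. Their traces are at most $\lambda2^m$ in each $B_l$ with $l\geq m$, hence also in $B$. This gives (a).
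\end{proof}

\subsection{The linear part of a model}\label{sec:5.2}

We fix a $\lambda$-admissible model. In the stability theory of the Erd\H{o}s--Ko--Rado theorem, a large independent set is controlled by its component of degree one (see e.g.~\cite{Fri}). We isolate the analogous component of $\psi\mapsto p_\psi$ by a weak limit of group elements that move off to infinity, a device familiar from the representation theory of infinite-dimensional groups \cite{Ols}.

By (b) and Prop.~\ref{prop:stab}, there are numbers $K_d\geq0$, with $K_\infty=0$, such that
$$
\Tr(p_\psi p_\phi)=K_{d(\psi,\phi)}\;.
$$
The $2^d$ states $\ket{\pm}\otimes\cdots\otimes\ket{\pm}\in\Sigma_d$ are mutually orthogonal, and each has squared overlap $2^{-d}$ with $\ket0^{\otimes d}$. Hence $2^dK_d\leq1$.

\begin{lemma}\label{lem:L}
The limit $\kappa=\lim_{d\to\infty}2^dK_d$ exists. There are positive elements $L_\psi\in L^2(N)$ such that $\alpha_g(L_\psi)=L_{g\psi}$ and
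\begin{equation}\label{eq:L}
\Tr(L_\psi L_\phi)=\Tr(L_\psi\,p_\phi)=\kappa\,|\inner{\psi,\phi}|^2\qquad(\psi,\phi\in\Sigma_\infty)\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $\K$ be the closed span of the $p_\psi$ in $L^2(N)$, and let $H_j\in\Cl_\infty$ be the Hadamard gate on the $j$-th qubit. For $\psi,\phi\in\Sigma_m$ and $j>m$ we have $d(\psi,H_j\phi)=d(\psi,\phi)+1$. Therefore the self-adjoint unitaries induced by $\alpha_{H_j}$ on $\K$ converge weakly, as $j\to\infty$, to a self-adjoint contraction $A$. By induction on $l$,
\begin{equation}\label{eq:A}
\inner{A^lp_\psi,p_\phi}=K_{l+d(\psi,\phi)}\;.
\end{equation}
The operator $A$ maps positive elements to positive elements. It commutes with every $\alpha_g$, because $g$ commutes with $H_j$ for large $j$.

Since $\|A^lp_\psi\|_2^2=K_{2l}\leq4^{-l}$, the spectral measure of each $p_\psi$ is supported in $[-\frac12,\frac12]$, and so $\|A\|\leq\frac12$. Let $F_\pm$ be the spectral projections of $A$ at $\pm\frac12$. Then $(2A)^l-F_+-(-1)^lF_-\to0$ strongly. Using \eqref{eq:A} first for $\psi=\phi$ and then in general, we see that the numbers $\kappa_\pm=\|F_\pm p_\psi\|_2^2$ do not depend on $\psi$, and that
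$$
2^dK_d-\kappa_+-(-1)^d\kappa_-\longrightarrow0\;,\qquad\inner{F_\pm p_\psi,p_\phi}=\kappa_\pm\big(\pm\tfrac12\big)^{d(\psi,\phi)}\;,
$$
where $(\pm\frac12)^\infty=0$. Each of the six states in $\Sigma_1$ has $d=1$ with four of the others and is orthogonal to the remaining one. Thus
$$
0\leq\Big\|\sum\nolimits_{\psi\in\Sigma_1}F_-p_\psi\Big\|_2^2=6\,\kappa_-\big(1-\tfrac42\big)\;.
$$
Hence $\kappa_-=0$ and $F_-=0$. We take $\kappa=\kappa_+$ and $L_\psi=F_+p_\psi=\lim_l(2A)^lp_\psi$.
\end{proof}

Let $\pi(\psi)\in N$ be the support projection of $L_\psi$. By \eqref{eq:L} and positivity,
\begin{equation}\label{eq:orth}
\pi(\psi)\pi(\phi)=0\quad\text{and}\quad\pi(\psi)\,p_\phi=0\qquad\text{whenever }\psi\perp\phi\;.
\end{equation}
The projections $\hat\psi$, $\psi\in\Sigma_m$, span $M_{2^m}(\C)$, and $|\inner{\psi,\phi}|^2$ is the Hilbert--Schmidt inner product of $\hat\psi$ and $\hat\phi$. So \eqref{eq:L} also shows that $\hat\psi\mapsto L_\psi$ extends to a linear map on $M_{2^m}(\C)$. Let $h_m$ be the image of the identity matrix, and let $z_m$ be the support of $h_m$. For every stabilizer basis $\mathcal{B}\subset\Sigma_m$ we then have
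\begin{equation}\label{eq:hm}
h_m=2^m\,\E_{\psi\in\Sigma_m}L_\psi=\sum_{\psi\in\mathcal{B}}L_\psi\;,\qquad z_m=\sum_{\psi\in\mathcal{B}}\pi(\psi)\;,
\end{equation}
and the terms of each sum over $\mathcal{B}$ have orthogonal supports.

\begin{lemma}\label{lem:dom}
For every $\psi\in\Sigma_\infty$ we have $\Tr(\pi(\psi))\leq\lambda$ and $p_\psi\leq\pi(\psi)$.
\end{lemma}

\begin{proof}
Put $n=2^m$ and $s_m=n\,\E_{\psi\in\Sigma_m}p_\psi$, so that $s_m=r_ms_m=s_mr_m$. We first show that
\begin{equation}\label{eq:small}
\|s_m-h_m\|_2^2=o(n)\qquad\text{as }m\to\infty\;.
\end{equation}
Let $\epsilon_d=2^dK_d-\kappa$ and $\epsilon_\infty=0$. Then $|\epsilon_d|\leq1$ and $\epsilon_d\to0$. By \eqref{eq:L},
$$
\|s_m-h_m\|_2^2=n^2\,\E_{\psi,\phi}\,|\inner{\psi,\phi}|^2\,\epsilon_{d(\psi,\phi)}\;.
$$
Fix an integer $D$. If $d(\psi,\phi)\leq D$, then $|\inner{\psi,\phi}|^2\leq2^D|\inner{\psi,\phi}|^4$. By point 2 of Prop.~\ref{prop:stab}, the last expression is therefore at most $2^{D+1}+n\sup_{d>D}|\epsilon_d|$. This proves \eqref{eq:small}.

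For $\delta>0$, let $\ell_\delta$ be the trace of the spectral projection $1_{(\delta,\infty)}(L_\psi)$. It is finite, and it is independent of $\psi$ by equivariance. By \eqref{eq:hm}, the projection $z=1_{(\delta,\infty)}(h_m)$ has trace $n\ell_\delta$. Since $\delta^2z\leq h_m^2$ and $(1-r_m)s_m=0$,
$$
n\ell_\delta=\Tr(r_mz)+\Tr\big((1-r_m)z\big)\leq\lambda n+\delta^{-2}\|(1-r_m)(h_m-s_m)\|_2^2=\lambda n+o(n)\;.
$$
Letting $m\to\infty$ and then $\delta\to0$, we obtain $\Tr(\pi(\psi))\leq\lambda$.

The number $\beta=\Tr\big((1-\pi(\psi))p_\psi\big)\geq0$ is also independent of $\psi$. For $\psi\in\Sigma_m$, choosing in \eqref{eq:hm} a basis that contains $\psi$ and using \eqref{eq:orth}, we get $z_mp_\psi=\pi(\psi)p_\psi$. Since $(1-z_m)h_m=0$, it follows that
$$
n\beta=\Tr\big((1-z_m)s_m\big)=\Tr\big((1-z_m)(s_m-h_m)\,r_m\big)\leq\|s_m-h_m\|_2\,\sqrt{\lambda n}=o(n)\;.
$$
Hence $\beta=0$, which means that $p_\psi\leq\pi(\psi)$.
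\end{proof}

\begin{prop}\label{prop:pi}
For $m\geq2$, the assignment $\hat\psi\mapsto\pi(\psi)$, $\psi\in\Sigma_m$, extends to a Jordan $*$-homomorphism $\pi:M_{2^m}(\C)\to N$.
\end{prop}

\begin{proof}
By \eqref{eq:hm} we have $\pi(\psi)h_m=L_\psi$ and $\pi(\psi)\leq z_m$. If $\sum c_\psi\hat\psi=0$, then $y=\sum c_\psi\pi(\psi)$ satisfies $yh_m=\sum c_\psi L_\psi=0$, and so $y=yz_m=0$. Thus $\pi$ extends to a linear map, which preserves the involution and sends $1$ to $z_m$.

By \eqref{eq:orth}, $\pi$ is multiplicative on the matrices that are diagonal in a given stabilizer basis. Hence $\pi(g)\pi(g')=\pi(gg')$ for commuting Pauli operators $g,g'$, and in particular $\pi(g)^2=z_m$. It remains to prove that $\pi(g)$ and $\pi(g')$ anticommute when $g$ and $g'$ do. We use the Peres--Mermin square \cite{Per,Mer}. Choose $k,k'$ as in point 3 of Prop.~\ref{prop:stab}. Then
$$
(gk)(g'k')=-(g'k)(gk')\;,
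$$
and on each side the two factors are commuting Pauli operators. Applying $\pi$, we get
$$
\big(\pi(g)\pi(g')+\pi(g')\pi(g)\big)\,\pi(k)\pi(k')=0\;.
$$
Since $\pi(k)\pi(k')$ is invertible in $z_mNz_m$, the claim follows.
\end{proof}

\subsection{The lower bound}\label{sec:5.3}

For $T\in\Pi L^2(B)$ we define by functional calculus $Q(T)=\min(TT^*,1)$, so that $0\leq Q(T)\leq\Pi$. We need three properties of this truncation. The last one is a case of Rotfel'd's trace inequality.

\begin{lemma}\label{lem:Q}
Let $S,T\in\Pi L^2(B)$.
\begin{enumerate}\itemsep=0pt
\item If $f$ is a projection with $T=Tf$ and $\Tr(f)=\|T\|_2^2$, then $\|T^*T-f\|_1=2\,\Tr(f)-2\,\Tr\,Q(T)$.
\item $\Tr\big(Q(S)Q(T)\big)\leq\|S^*T\|_1$.
\item If $SS^*+TT^*\geq\Pi$, then $\Tr\,Q(S)+\Tr\,Q(T)\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The self-adjoint operator $T^*T-f$ has trace zero, so its norm in $L^1(B)$ is twice the trace of its positive part $(T^*T-1)_+$. By polar decomposition, this trace equals $\Tr\,(TT^*-1)_+=\|T\|_2^2-\Tr\,Q(T)$. This proves 1.

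Since $Q(T)$ is a function of $TT^*$ and $Q(T)\leq TT^*$, polar decomposition gives a contraction $c_T\in B$ with $Q(T)^{1/2}=Tc_T$, and similarly for $S$. The element $y=Q(S)^{1/2}Q(T)^{1/2}=c_S^*S^*Tc_T$ is a contraction. Hence $\|y\|_2^2\leq\|y\|_1\leq\|S^*T\|_1$, which is 2.

For 3, let $s$ and $t$ be the spectral projections of $SS^*$ and $TT^*$ for the interval $(1,\infty)$, and put $q=\Pi-s\vee t$. Then
$$
\Tr\,Q(S)=\Tr(s)+\Tr\big((\Pi-s)SS^*\big)\geq\Tr(s)+\Tr(qSS^*)\;,
$$
and likewise for $T$. The sum of the two right-hand sides is at least $\Tr(s\vee t)+\Tr(q)=1$.
\end{proof}

\begin{prop}\label{prop:98}
If there is a $\lambda$-admissible model, then $\lambda\geq\frac98$.
\end{prop}

\begin{proof}
Fix $m\geq2$ and $n=2^m$. Split the map of Prop.~\ref{prop:pi} as $\pi=\pi^++\pi^-$, according to Prop.~\ref{prop:Jordan}. We index matrices by $x,y\in\{0,1\}^m$. The elements $f^+_{xy}=\pi^+(E_{xy})$ and $f^-_{xy}=\pi^-(E_{yx})$ form two mutually orthogonal systems of matrix units in $N$, one of which may vanish. Put $f^\pm=f^\pm_{00}$. By Lemma~\ref{lem:dom},
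\begin{equation}\label{eq:ff}
\Tr(f^+)+\Tr(f^-)\leq\lambda\;.
\end{equation}
For a unit vector $\psi=\sum_x\psi_x\ket{x}$, define
$$
w^+_\psi=\sum\nolimits_x\psi_x\,f^+_{x0}\;,\qquad w^-_\psi=\sum\nolimits_x\overline{\psi_x}\,f^-_{x0}\;,\qquad T^\pm_\psi=\sigma(w^\pm_\psi)\;,\qquad Q^\pm_\psi=Q(T^\pm_\psi)\;.
$$
The element $w_\psi^\pm$ is a partial isometry with initial projection $f^\pm$ and final projection $\pi^\pm(\hat\psi)$. By Lemma~\ref{lem:sigma}, $T^\pm_\psi=T^\pm_\psi f^\pm$ and $\|T_\psi^\pm\|_2^2=\Tr(f^\pm)$.

Let $\psi$ be a stabilizer state, $w=w^+_\psi+w^-_\psi$ and $T=\sigma(w)$. Since $p_\psi\leq\pi(\psi)=ww^*$, we have $u_\psi=\sigma(ww^*p_\psi)=Tw^*p_\psi$. Therefore
$$
\Pi=u_\psi u_\psi^*\leq TT^*=T^+_\psi(T^+_\psi)^*+T^-_\psi(T^-_\psi)^*\;,
$$
the mixed terms being zero because $f^+f^-=0$. Point 3 of Lemma~\ref{lem:Q} gives
\begin{equation}\label{eq:cover}
\Tr(Q^+_\psi)+\Tr(Q^-_\psi)\geq1\;.
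\end{equation}

Now let $x\neq y$, and consider the four stabilizer states $\phi_l=(\ket{x}+\ii^l\ket{y})/\sqrt2$, $l=0,\ldots,3$. We write $T_x^\pm$ and $Q_x^\pm$ for the operators attached to $\ket{x}$. Then $T^\pm_{\phi_l}=(T^\pm_x+\ii^{\pm l}T^\pm_y)/\sqrt2$, and polarization gives
$$
2\,(T_x^\pm)^*\,T_y^\pm=\sum_{l=0}^3\ii^{\mp l}\big((T^\pm_{\phi_l})^*\,T^\pm_{\phi_l}-f^\pm\big)\;.
$$
By points 2 and 1 of Lemma~\ref{lem:Q},
$$
\Tr(Q_x^\pm Q_y^\pm)\leq\|(T_x^\pm)^*\,T_y^\pm\|_1\leq\sum_{l=0}^3\big(\Tr(f^\pm)-\Tr(Q^\pm_{\phi_l})\big)\;.
$$
Adding the inequalities for the two signs and using \eqref{eq:ff} and \eqref{eq:cover}, we obtain
\begin{equation}\label{eq:pair}
\Tr(Q_x^+Q_y^+)+\Tr(Q_x^-Q_y^-)\leq4(\lambda-1)\qquad(x\neq y)\;.
\end{equation}
For $x=y$, the left-hand side is at most $2$.

Finally, put $R^\pm=\frac1n\sum_xQ_x^\pm$. These operators are supported under $\Pi$, which has trace $1$, and $\Tr(R^+)+\Tr(R^-)\geq1$ by \eqref{eq:cover}. The Cauchy--Schwarz inequality and \eqref{eq:pair} give
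$$
\frac12\leq\Tr(R^+)^2+\Tr(R^-)^2\leq\|R^+\|_2^2+\|R^-\|_2^2\leq4(\lambda-1)+\frac2n\;.
$$
Letting $m\to\infty$, we conclude that $\lambda\geq\frac98$.
\end{proof}

\begin{thm}\label{thm:stab}
The sequence $2^{-m}\rho(\Sigma_m)$ is nondecreasing, and its limit is at least $\frac98$. In particular,
$$
\chi_q(\Sigma_m)\geq\chi_{qc}(\Sigma_m)\geq\Big(\frac98-o(1)\Big)2^m\qquad\text{as }m\to\infty\;.
$$
\end{thm}

\begin{proof}
The states $\psi\otimes\ket0$ and $\psi\otimes\ket1$, $\psi\in\Sigma_m$, form a copy of $\Sigma_m\vee\Sigma_m$ in $\Sigma_{m+1}$. So $\rho(\Sigma_{m+1})\geq2\rho(\Sigma_m)$ by Lemma~\ref{lem:join}. If $\lambda$ is any number greater than the limit, Lemma~\ref{lem:limit} provides a $\lambda$-admissible model, and Prop.~\ref{prop:98} gives $\lambda\geq\frac98$. The last assertion follows from $\chi_{qc}\geq\rho$.
\end{proof}

Since the theorem bounds the width, joins carry it over to all dimensions.

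\begin{cor}\label{cor:main}
For every $\epsilon>0$ and all sufficiently large $n$, there is a graph $G$ with $O_\epsilon(n)$ vertices such that $\omega(G)=\xi(G)=n$ and $\chi_{qc}(G)\geq(\frac98-\epsilon)n$. Moreover,
$$
\frac98\;\leq\;\liminf_{n\to\infty}\frac{\chi_{qc}(S^{n-1}_{\C})}{n}\;\leq\;\limsup_{n\to\infty}\frac{\chi_q(S^{n-1}_{\C})}{n}\;\leq\;2\;.
$$
\end{cor}

\begin{proof}
Fix $m$ with $\rho(\Sigma_m)\geq(\frac98-\frac\epsilon2)2^m$, and write $n=a2^m+b$ with $0\leq b<2^m$. Let $G$ be the join of $a$ copies of $\Sigma_m$ and of $K_b$. Placing the factors in mutually orthogonal subspaces of $\C^n$ shows that $\omega(G)=\xi(G)=n$. By Lemma~\ref{lem:join}, $\chi_{qc}(G)\geq a\,\rho(\Sigma_m)$, which is at least $(\frac98-\epsilon)n$ for large $n$. This also proves the lower bound for the spheres. For the upper bound, note that $\psi\mapsto(\mathrm{Re}\,\psi,\mathrm{Im}\,\psi)$ is a graph homomorphism from $S^{n-1}_{\C}$ to $S^{2n-1}_{\R}$, and apply Lalonde's estimate \eqref{eq:real}.
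\end{proof}

\begin{thebibliography}{99}\small\itemsep=0pt

\bibitem{CMNSW} P.J.~Cameron, A.~Montanaro, M.W.~Newman, S.~Severini and A.~Winter, \emph{On the quantum chromatic number of a graph}, Electron. J. Combin. 14 (2007), R81.

\bibitem{DDM} J.~Dehaene and B.~De Moor, \emph{Clifford group, stabilizer states, and linear and quadratic operations over GF(2)}, Phys. Rev. A 68 (2003), 042318.

\bibitem{Dix} J.~Dixmier, \emph{Von Neumann Algebras}, North-Holland, 1981.

\bibitem{FK} T.~Fack and H.~Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986), 269--300.

\bibitem{Fri} E.~Friedgut, \emph{On the measure of intersecting families, uniqueness and stability}, Combinatorica 28 (2008), 503--528.

\bibitem{Got} D.~Gottesman, \emph{Stabilizer codes and quantum error correction}, Ph.D. thesis, Caltech, 1997, arXiv:quant-ph/9705052.

\bibitem{HMPS} J.W.~Helton, K.P.~Meyer, V.I.~Paulsen and M.~Satriano, \emph{Algebras, synchronous games, and chromatic numbers of graphs}, New York J. Math. 25 (2019), 328--361.

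\bibitem{JR} N.~Jacobson and C.E.~Rickart, \emph{Jordan homomorphisms of rings}, Trans. Amer. Math. Soc. 69 (1950), 479--502.

\bibitem{KG} R.~Kueng and D.~Gross, \emph{Qubit stabilizer states are complex projective 3-designs}, arXiv:1510.02767.

\bibitem{Lal} O.~Lalonde, \emph{Quantum colorings of spheres}, arXiv:2606.10872.

\bibitem{MRhom} L.~Man\v{c}inska and D.E.~Roberson, \emph{Quantum homomorphisms}, J. Combin. Theory Ser. B 118 (2016), 228--267.

\bibitem{MRodd} L.~Man\v{c}inska and D.E.~Roberson, \emph{Oddities of quantum colorings}, Baltic J. Modern Computing 4 (2016), 846--859, arXiv:1801.03542.

\bibitem{Mer} N.D.~Mermin, \emph{Simple unified form for the major no-hidden-variables theorems}, Phys. Rev. Lett. 65 (1990), 3373--3376.

\bibitem{Ols} G.I.~Olshanski, \emph{On semigroups related to infinite-dimensional groups}, in: Topics in Representation Theory, Adv. Soviet Math. 2, Amer. Math. Soc., 1991, 67--101.

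\bibitem{PSSTW} V.I.~Paulsen, S.~Severini, D.~Stahlke, I.G.~Todorov and A.~Winter, \emph{Estimating quantum chromatic numbers}, J. Funct. Anal. 270 (2016), 2188--2222.

\bibitem{Per} A.~Peres, \emph{Incompatible results of quantum measurements}, Phys. Lett. A 151 (1990), 107--108.

\bibitem{Sto} E.~St{\o}rmer, \emph{On the Jordan structure of $C^*$-algebras}, Trans. Amer. Math. Soc. 120 (1965), 438--447.

\bibitem{XSBC} Z.-P.~Xu, D.~Saha, K.~Bharti and A.~Cabello, \emph{Certifying sets of quantum observables with any full-rank state}, Phys. Rev. Lett. 132 (2024), 140201, arXiv:2309.05735.

\bibitem{YO} S.~Yu and C.H.~Oh, \emph{State-independent proof of Kochen--Specker theorem with 13 rays}, Phys. Rev. Lett. 108 (2012), 030402.

\end{thebibliography}

\end{document}
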